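\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\red}{/\!/}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
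\title{Smooth Hyperk\"ahler Quotients and Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which symplectic representations of connected reductive groups have a smooth hyperk\"ahler quotient. Suppose that the Dynkin index exceeds an absolute constant and that the group has no factor of type $A_1$, $A_3$ or $C_2$. We prove that every smooth quotient is then a torus reduction of the product of a Nakajima quiver variety and a vector space, and we determine which reductions occur. Each of the three excluded types gives exceptions of arbitrarily large index. For quotients with smooth abelianization we obtain the same classification with no hypothesis on the index or the type.
\end{abstract}

\maketitle

\tableofcontents

%==============================================================================
\section{Introduction}
%==============================================================================

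This paper is concerned with a classification problem: which hyperk\"ahler quotients of a vector space are manifolds? Let $G$ be a connected complex reductive group, $V$ a faithful symplectic representation of $G$, and $\theta$ a character. We write $\CX_\theta(G,V)$ for the hyperk\"ahler quotient \cite{HKLR} of $V$ at level $(\theta,0)$ by a maximal compact subgroup of $G$. We call the quotient \emph{smooth} if that subgroup acts freely on the level set.

The two standard sources of smooth quotients are the quiver varieties of Nakajima \cite{Nakajima} and the hypertoric varieties of Bielawski and Dancer \cite{BD}; see \cite{Kamnitzer} for a survey. The two constructions can be combined. Fisher and Rayan \cite{FR} proved Kirwan surjectivity for hyperpolygon spaces, and computed their Betti numbers, by presenting them as reductions of the quiver variety $T^\ast Gr(r,n)$ by a torus acting on the framing. The same recipe applies to any framed quiver, and the torus may also act on an auxiliary vector space. We say that the resulting pairs $(G,V)$ are of \emph{quiver type}. Such a pair is \emph{admissible} if its weights are unimodular and the dimension vector is indivisible on each unframed component of the quiver (Definition \ref{def-quiver}).

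Our main result says that for large representations this recipe gives everything. For a simple factor $G_i$ of $G$, define the \emph{index} $\ell_i(V)$ by
\[
  \Tr_V(\xi^2) = 2\,\ell_i(V)\,\Tr_{\fg}(\xi^2), \qquad \xi\in\fg_i .
\]
For the space of hyperpolygons of rank $r$ with $n$ sides, the index is $n/2r$.

\begin{theorem}\label{intro-main}
There is an absolute constant $K$ with the following property. Suppose that every simple factor of $G$ has index at least $K$ on $V$, and that no factor has type $A_1$, $A_3$ or $C_2$. Then $\CX_\theta(G,V)$ is smooth for some $\theta$ if and only if $(G,V)$ is admissible of quiver type. In that case it is smooth and non-empty for generic $\theta$.
\end{theorem}

In this range, then, smoothness excludes orthogonal, symplectic and exceptional groups. It excludes symmetric and exterior squares and all higher tensors, and it forces $V$ to be a cotangent bundle. The constant does not depend on the rank of $G$, the number of its factors, or its centre.

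Our second result has no hypothesis on the index or the type. Let $T\subset G$ be a maximal torus. The hypertoric variety $\CX_\theta(T,V)$ is the \emph{abelianization} of $\CX_\theta(G,V)$ in the sense of Hausel and Proudfoot \cite{HP}.

\begin{theorem}\label{intro-abelian}
For any $(G,V)$ the following are equivalent.
\begin{enumerate}
\item $\CX_\theta(T,V)$ is smooth for some character $\theta$ of $G$.
\item For infinitely many $m$, some $\CX_\theta(G,V^{\oplus m})$ is smooth.
\item $(G,V)$ is admissible of quiver type.
\end{enumerate}
\end{theorem}

\begin{remark}
None of the three types can be restored to Theorem \ref{intro-main}. The groups $\Spin(4)$, $\Spin(5)$ and $\Spin(6)$ give smooth quotients of arbitrarily large index that are not of quiver type (Example \ref{ex-spin}). When such factors are present, we still show that every other factor acts as it does at a vertex of a quiver (Proposition \ref{prop-unitary}). If the small factors also act in this way, the classification holds unchanged (Proposition \ref{prop-quiver}). We do not classify the remaining cases, or the representations of small index, and we have not computed a value of $K$.
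\end{remark}

For tori, the equivalence of smoothness and unimodularity is due to \cite{BD,HS}. Bellamy and Schedler \cite{BSquiver} determined which quiver varieties have symplectic resolutions. For general groups, Herbig, Schwarz and Seaton \cite{HSS} showed that reductions of large cotangent representations have symplectic singularities. Bellamy and Schedler \cite{BSfactorial} asked which of these have symplectic resolutions, and proved that none does when $G$ is semisimple. Fu and Liu \cite{FuLiu} have recently treated non-linear actions of semisimple groups. Theorem \ref{intro-main} gives an answer for groups with arbitrary centre. Let $\mu$ denote the complex moment map.

\begin{corollary}\label{intro-resolution}
Let $(G,V)$ be as in Theorem \ref{intro-main}. Suppose that the complement in $\mu^{-1}(0)$ of the union of the closed free orbits has dimension at most $\dim V-\dim G-4$. If $\mu^{-1}(0)\red G$ has a projective symplectic resolution, then $(G,V)$ is admissible of quiver type.
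\end{corollary}

\begin{remark}
The use of the index to control stabilizers goes back to Andreev, Vinberg and Elashvili \cite{AVE}. The hypothesis of Theorem \ref{intro-main} does not imply largeness in the sense of \cite{HSS,BSfactorial}, which requires $V=N\oplus N^\ast$ with the generic orbit in $N$ closed. That requirement fails for every hyperpolygon space.
\end{remark}

To show that a quotient is not smooth, we look for a subgroup $A\subset T$ that fixes a point of the level set. In \S\ref{sec-fixed} we reduce this to a condition on weights, provided that $V^A$ still has large index under the centralizer of $A$. In \S\ref{sec-classification} we construct such subgroups while losing only a bounded factor in the index.

%==============================================================================
\section{Hyperk\"ahler Quotients}
%==============================================================================

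\subsection{Conventions}

The moment map $\mu:V\to\fg^\ast$ is given by $\mu(v)(\xi)=\frac12\omega(\xi v,v)$. We identify characters and cocharacters with their differentials. Let $\Lambda$ be the character lattice of $T$, and let $X(G)\subset\Lambda$ be that of $G$. Since $V$ is faithful, its weights generate $\Lambda$. We call $\theta\in X(G)$ \emph{generic} if every subspace of $\Lambda_\BQ$ that is spanned by weights of $V$ and contains $\theta$ contains $X(G)$.

Let $\mu_r$ be the real moment map. A hyperk\"ahler rotation and a rescaling identify $\mu_r^{-1}(\theta)\cap\mu^{-1}(0)$ with $\mu_r^{-1}(0)\cap\mu^{-1}(\theta)$. By the Kempf--Ness theorem, the latter meets exactly the closed $G$-orbits in $\mu^{-1}(\theta)$, and at its points the $G$-stabilizer is the complexification of the compact stabilizer. A non-closed orbit has a closed orbit of smaller dimension in its closure. It follows that \emph{$\CX_\theta(G,V)$ is smooth if and only if no semisimple element $s\neq1$ of $G$ fixes a point of $\mu^{-1}(\theta)$.} We use this criterion throughout.

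\subsection{Representations of Quiver Type}

\begin{definition}\label{def-quiver}
Let $Q$ be a quiver, possibly empty, with an integer $n_i\geq2$ at each vertex. Let $Z$ be a torus, and let $W_i$ and $M$ be representations of $Z$. The group $\tG=\prod_iGL(n_i)\times Z$ acts on
\[
 N=\bigoplus_{\substack{i\to j\\ i\neq j}}\Hom(\BC^{n_i},\BC^{n_j})\ \oplus\ \bigoplus_{i\to i}\fsl_{n_i}\ \oplus\ \bigoplus_i\Hom(W_i,\BC^{n_i})\ \oplus\ M ,
\]
with $Z$ acting only through the $W_i$ and $M$. We say that $(G,V)$ is of \emph{quiver type} if, for some such data, $V\cong N\oplus N^\ast$ and $G$ is the image of $\tG$. It is \emph{admissible} if in addition:
\begin{itemize}
\item[(U)] every subgroup of $\Lambda$ generated by weights of $V$ is saturated;
\item[(I)] on each connected component of $Q$ where all the $W_i$ vanish, the $n_i$ have greatest common divisor $1$.
\end{itemize}
\end{definition}

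We can reduce such a pair in two stages. Reduction by the image of $\prod_iGL(n_i)$ gives the product of $T^\ast M$ with a Nakajima quiver variety, from which the flat directions given by traces of loops have been removed. The space $\CX_\theta(G,V)$ is a reduction of this product by a torus.

\begin{example}
The empty quiver gives the hypertoric varieties. A single vertex of dimension $r$, with $Z=(\BC^\ast)^n$ acting on $W=\BC^n$, gives the hyperpolygon spaces. Every Nakajima quiver variety arises by absorbing its vertices of dimension one into $Z$.
\end{example}

\begin{definition}
A simple factor $G_i$ is \emph{unitary} if it has type $A_{n-1}$ and the map $SL(n)\to G$ extends to $GL(n)$ in such a way that the scalars are central in $G$ and $V$ is a direct sum of copies of the $GL(n)$-modules $\BC$, $\BC^n$, $(\BC^n)^\ast$ and $\fsl_n$.
\end{definition}

In a pair of quiver type every factor is unitary.

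\subsection{Other Smooth Quotients}

The next two examples explain the hypotheses of Theorem \ref{intro-main}.

\begin{example}
Let $\CX_\theta(G,V)$ be smooth and let $U$ be any $G$-module, of dimension $d$. Let $G\times GL(d)$ act on $V\oplus T^\ast\Hom(\BC^d,U)$. At a non-zero central level for $GL(d)$, the map $\BC^d\to U$ must be invertible. The reduction of the second summand by $GL(d)$ is therefore a point, and for a suitable character we recover $\CX_\theta(G,V)$. So arbitrary representations $U$ can appear when the index is small.
\end{example}

\begin{example}\label{ex-spin}
This example is modelled on the orthosymplectic quotients of Kobak and Swann \cite{KS}. Let $m\in\{4,5,6\}$ and let $\Sigma$ be a spin or half-spin module of $\Spin(m)$. It is the standard module of $SL(2)$, $Sp(4)$ or $SL(4)$, so $\Spin(m)$ is transitive on its lines. Put
\[
 N=(\BC^m)^{\oplus k}\oplus\Sigma,\qquad V=N\oplus N^\ast,\qquad k\geq1 .
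\]
Let $G$ be the image of $\Spin(m)\times\BC^\ast$, where $\BC^\ast$ scales $\Sigma$ with weight $u$. The indices tend to infinity with $k$. No factor is unitary, because the connected centre acts trivially on $\BC^m$.

We claim that $\CX_\theta(G,V)$ is smooth for all $\theta\neq0$. Suppose that a semisimple $s\neq1$ fixes $(x,y)\in\mu^{-1}(\theta)$, and write $x=(w,v)$. Since $\mu(x,y)(\xi)=\langle y,\xi x\rangle$ up to sign, $\theta$ vanishes on $\fg_x$. In particular $v\neq0$. After conjugation, $v$ is a highest weight vector, of weight $\nu=u+\frac12\sum_je_j$, and $s\in T$. The $e_j$ and $\nu$ form a basis of $\Lambda$, and $\nu(s)=1$, so $e_j(s)\neq1$ for some $j$. Then $w$ has no component of weight $\pm e_j$. Hence the cocharacter $\lambda$ dual to $e_j$ in this basis fixes $x$. But $u(\lambda)=-\frac12$ and $\theta$ is a non-zero multiple of $u$, a contradiction.
\end{example}

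%==============================================================================
\section{Fixed Points}\label{sec-fixed}
%==============================================================================

\subsection{Surjectivity of the Moment Map}

In this subsection $H$ is a connected reductive group and $W$ is a symplectic $H$-module with finite kernel and moment map $\mu_W$.

\begin{lemma}\label{lem-dimension}
There is an absolute constant $\ell_0\geq2$ such that $\dim W>2\dim H$ whenever $H$ is not a torus and all indices of $W$ are at least $\ell_0$.
\end{lemma}

\begin{proof}
For an irreducible module $U$ of a simple Lie algebra $\fs$, the ratio of the trace form of $U$ to the Killing form is $C(U)\dim U/\dim\fs$, where $C(U)$ is the Casimir eigenvalue. Put $x=900$. The numbers $C(U)$ have an upper bound $C_0$ over all pairs $(\fs,U)$ with $\dim U\leq x\dim\fs$. Indeed, there are finitely many such pairs in each rank. In large rank $\fs$ is classical, and $U$ is a constituent of a tensor product of at most two copies of the standard module or its dual, so that $C(U)\leq2$. (In rank $l>11$ all other irreducible modules have dimension greater than $l^3/8$; see \cite[Theorem 5.1]{Lubeck}, in large characteristic.)

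Take $\ell_0\geq\max(2,xC_0/2)$, and decompose $W$ into irreducible $H$-modules $U$. For each simple factor $H_i$, the summands on which $H_i$ acts non-trivially have total dimension at least $x\dim H_i$. For these summands put $s(i,U)=\min(\dim H_i,\ \dim U/x)$, and for the others put $s(i,U)=0$. Then $\sum_Us(i,U)\geq\dim H_i$.

Fix a summand $U$ of dimension $D\geq2$, and let $d_1\geq\dots\geq d_k\geq2$ be the dimensions of its non-trivial tensor factors. The simple group acting on the $j$th factor has dimension at most $d_j^2$. Since $d_j\leq D^{1/j}$ and $k\leq\log_2D$, we have $\sum_{j\geq2}d_j\leq D^{1/2}+D^{1/3}\log_2D\leq5D^{1/2}$. Bounding a minimum by a geometric mean for $j\geq2$ gives
\[
 \sum_is(i,U)\leq\frac Dx+\sqrt{\frac Dx}\,\sum_{j\geq2}d_j<\frac D4\leq\frac{D-1}2 .
\]
Hence $2\dim[H,H]<\sum_U(\dim U-1)$. The central characters of the summands span the dual of the centre of $\fh$, and the non-zero ones occur in opposite pairs. So there are at least $2\dim Z(H)$ summands, and the lemma follows.
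\end{proof}

We need the symplectic slice theorem \cite{Losev} in the following form. Let $Hw\subset\mu_W^{-1}(0)$ be a closed orbit with stabilizer $H'$, and put $W'=(\fh w)^\perp/\fh w$. Then an invariant neighbourhood of $Hw$ in $\mu_W^{-1}(0)$ is equivariantly biholomorphic to an invariant neighbourhood of $H/H'$ in $H\times_{H'}\mu_{W'}^{-1}(0)$.

\begin{proposition}\label{prop-surjective}
If all indices of $W$ are at least $\ell_0$, then $\mu_W$ is surjective.
\end{proposition}

\begin{proof}
It suffices to find a point of $\mu_W^{-1}(0)$ with finite stabilizer, because $\mu_W$ is homogeneous and is a submersion at such a point. We use induction on $\dim H$, and we may assume $W^H=0$. If $H$ is a torus, take a sum of weight vectors whose weights form a basis of $\fh^\ast$.

Otherwise, every component of $\mu_W^{-1}(0)$ has dimension greater than $\frac12\dim W$, by Lemma \ref{lem-dimension}. By the Hilbert--Mumford criterion, the points of $\mu_W^{-1}(0)$ with $0$ in their orbit closure form a finite union of sets $H\cdot Y$, where $Y\subset\mu_W^{-1}(0)$ is an irreducible subvariety of an isotropic subspace. At a general $y\in Y$ the tangent space of $H\cdot Y$ is $\fh y+T_yY$. This is isotropic, since $\omega(\xi y,v)=d\mu_W(v)(\xi)$ vanishes for $v$ tangent to $\mu_W^{-1}(0)$. Thus $\dim H\cdot Y\leq\frac12\dim W$, and $\mu_W^{-1}(0)$ contains a non-zero closed orbit $Hw$.

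The stabilizer $H'$ is reductive and has smaller dimension than $H$. As an $H'$-module, $W\cong W'\oplus\fh/\fh'\oplus(\fh/\fh')^\ast$. For a cocharacter $\xi\neq0$ of $H'$ we therefore have
\[
 \Tr_{W'}(\xi^2)=\Tr_W(\xi^2)-2\Tr_{\fh}(\xi^2)+2\Tr_{\fh'}(\xi^2).
\]
The simple factors and the centre of $\fh$ are orthogonal for both trace forms, so $\Tr_W(\xi^2)\geq2\ell_0\Tr_\fh(\xi^2)$. Also $\Tr_\fh(\xi^2)\geq\Tr_{\fh'}(\xi^2)\geq0$. It follows that $\Tr_{W'}(\xi^2)$ is positive and at least $2\ell_0\Tr_{\fh'}(\xi^2)$. By induction, applied to the identity component of $H'$, the cone $\mu_{W'}^{-1}(0)$ has points with finite stabilizer arbitrarily near $0$. The slice theorem completes the proof.
\end{proof}

\subsection{Resonant Subgroups}

For a closed subgroup $A\subset T$, let $G_A$ be the identity component of its centralizer. It is reductive, and it acts on the symplectic space $V^A$.

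\begin{definition}
A closed subgroup $A\subset T$ is \emph{resonant} if $A\neq1$ and the $\BQ$-span of the weights of $V^A$ contains $X(G)$.
\end{definition}

We will often use the following reformulation. If $A\neq1$ is not resonant, then some rational $\lambda\in\ft$ with $\lambda\notin[\fg,\fg]$ annihilates $V^A$. By averaging, we may take $\lambda$ to be invariant under any subgroup of the Weyl group that preserves $A$. In particular, we may take it to be central in the Lie algebra of $G_A$.

\begin{lemma}\label{lem-resonant}
\begin{enumerate}
\item Let $A$ be resonant. Suppose that each simple factor of $G_A$ either acts trivially on $V^A$ or has index at least $\ell_0$ on it. Then no $\CX_\theta(G,V)$ is smooth.
\item If there is a resonant subgroup, then no $\CX_\theta(T,V)$ with $\theta\in X(G)$ is smooth.
\item If there is no resonant subgroup, then $\CX_\theta(G,V)$ and $\CX_\theta(T,V)$ are smooth for generic $\theta\in X(G)$.
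\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be the image of $G_A$ in $GL(V^A)$. The Lie algebra of the kernel is the sum of a semisimple ideal and a subspace of $\ft$ annihilating $V^A$. The character $\theta$ vanishes on both, so it defines an element of $\fh^\ast$. By Proposition \ref{prop-surjective} there is $v\in V^A$ such that $\mu(v)$ and $\theta$ agree on $\fg^A$. Both are $A$-invariant, so $\mu(v)=\theta$.

(2) The same argument applies with $T$ in place of $G_A$.

(3) Suppose that a semisimple $s\neq1$ fixes a point $v$ at level $\theta$, for either group. We may assume $s\in T$. Any $\lambda\in\ft$ annihilating $V^s$ satisfies $\theta(\lambda)=\frac12\omega(\lambda v,v)=0$, so $\theta$ lies in the span of the weights of $V^s$. As $\theta$ is generic, the closed subgroup generated by $s$ is resonant.
\end{proof}

\begin{lemma}\label{lem-weights}
If \textup{(U)} fails, then the weights of $V^t$ span $\Lambda_\BQ$ for some $t\neq1$ in $T$. There is no resonant subgroup if and only if \textup{(U)} holds and no hyperplane spanned by weights contains $X(G)$.
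\end{lemma}

\begin{proof}
Let $L$ be a non-saturated subgroup generated by weights. It stays non-saturated when we adjoin a weight outside $L_\BQ$. So we may assume that $L$ is a proper subgroup of finite index, and we take $t\neq1$ in its annihilator. This $t$ generates a resonant subgroup. The circle annihilating a hyperplane as in the statement is also resonant.

Conversely, suppose that (U) holds and $A$ is resonant. The weights of $V^A$ generate a proper saturated subgroup of $\Lambda$. They therefore lie in a hyperplane spanned by weights, and this hyperplane contains $X(G)$.
\end{proof}

\begin{proposition}\label{prop-sufficient}
An admissible pair of quiver type has no resonant subgroup.
\end{proposition}

\begin{proof}
By (I), each $\fsl_{n_i}$ acts non-trivially, so the Lie algebra of the kernel of $\tG\to G$ is central. Suppose that a hyperplane spanned by weights contains $X(G)$. It is the annihilator of a non-zero tuple $\lambda=(\lambda_i)$ of traceless rational diagonal matrices.

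Choose a component $Q'$ of $Q$ on which $\lambda$ has an eigenvalue $c\neq0$. Let $\pi_i$ be the projector onto the $c$-eigenspace of $\lambda_i$ for $i\in Q'$, and let $\pi_i=0$ at the other vertices. An arrow annihilated by $\lambda$ preserves eigenspaces, and a framing map annihilated by $\lambda$ lands in $\ker\lambda_i$. Hence $\pi=(\pi_i)$ annihilates every weight in the hyperplane, and $\pi-a\lambda$ acts trivially on $V$ for some $a\in\BQ$.

Thus $\pi_i-a\lambda_i$ is a scalar $\kappa$, independent of $i\in Q'$. Taking traces gives $\operatorname{rank}\pi_i=\kappa n_i$. Some $\pi_i$ is non-zero and none is the identity, so $0<\kappa<1$. Since the scalar $\kappa$ acts trivially on the framing maps, $Q'$ is unframed. The denominator of $\kappa$ divides every $n_i$ on $Q'$, contrary to (I). Now apply Lemma \ref{lem-weights}.
\end{proof}

%==============================================================================
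\section{Classification}\label{sec-classification}
%==============================================================================

\subsection{Simple Factors}

To each simply connected simple group of rank at least two we attach a subtorus $S$ of the maximal torus and a \emph{test subgroup} $A\subset S$.
\begin{itemize}
\item In type $A_{n-1}$ or $C_n$, let $S$ be the image of the coroot of $e_1-e_2$ or $2e_1$ respectively. Let $A$ be its subgroup of order $3$.
\item In the other types, let $S$ be the maximal torus of an $SL(3)$ generated by long root subgroups. In types $B_n$ ($n\geq3$) and $D_n$ ($n\geq4$) we use the roots $e_a-e_b$ with $a,b\leq3$. Let $A$ be generated by $\diag(\zeta,\zeta^2,\zeta^4)$, where $\zeta$ is a primitive seventh root of unity.
\end{itemize}
In the first case, every root restricts to $S$ with weight $0$, $\pm1$ or $\pm2$. In the second it restricts to zero, to a root of $SL(3)$, or to a weight of $\BC^3$ or its dual. So a root is trivial on $A$ if and only if it is trivial on $S$. Let $\Phi_S$ be the system of such roots. The group $A$ has prime order and is not central, so it embeds in every central quotient.

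Call an orbit of the Weyl group \emph{small} if it consists of minuscule weights or of short roots. In simply laced types all roots count as short.

\begin{lemma}\label{lem-table}
\begin{enumerate}
\item Every minuscule orbit contains weights trivial on $S$. Outside type $A$, these weights sum to zero.
\item Suppose that the type is not $A_3$ or $C_2$, and let $\beta\in\Phi_S$. Then every small orbit contains a weight $\nu$ that is trivial on $S$ and has $\nu(\beta^\vee)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data are as follows.
\[
\begin{array}{c|c|l}
\text{type}&\Phi_S&\text{minuscule weights trivial on }S\\ \hline
A_{n-1}&A_{n-3}&\text{non-constant }\nu\in\{0,1\}^n\text{ with }\nu_1=\nu_2\\
B_n&B_{n-3}&\text{spin weights with }\nu_1=\nu_2=\nu_3\\
C_n&C_{n-1}&\pm e_j,\ j\geq2\\
D_n&D_{n-3}&\pm e_j,\ j\geq4;\ \text{half-spin weights with }\nu_1=\nu_2=\nu_3\\
E_6&A_2\times A_2&\text{the weights of }\BC^3\otimes\BC^3\text{, or of its dual}\\
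E_7&A_5&\text{the weights of }\wedge^3\BC^6\\
E_8&E_6&\text{no minuscule orbit}\\
F_4&A_2\text{ (short)}&\text{no minuscule orbit}\\
G_2&\emptyset&\text{no minuscule orbit}
\end{array}
\]
Part (1) can be read from the table. For (2), the Weyl group of $\Phi_S$ reduces us to finding, for each irreducible component of $\Phi_S$, a weight of the orbit that is trivial on $S$ and not orthogonal to that component. Outside type $C_2$ each component contains a short root, which settles the orbit of short roots. For minuscule orbits we use the last column. In type $A_{n-1}$ with $n\geq5$, and the orbit with $k$ entries equal to $1$, take $\nu_1=\nu_2=0$ if $k\leq n-3$ and $\nu_1=\nu_2=1$ otherwise. In type $A_2$ the system $\Phi_S$ is empty.
\end{proof}

\begin{lemma}\label{lem-fraction}
There is an absolute constant $c>0$ such that, in every type other than $A_1$, $A_3$ and $C_2$, every finite-dimensional module $U$ satisfies
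\[
 \dim U^A\geq c\dim U,\qquad \Tr_{U^A}\big((\beta^\vee)^2\big)\geq c\,\Tr_U\big((\beta^\vee)^2\big)\quad(\beta\in\Phi_S).
\]
\end{lemma}

\begin{proof}
First fix the group and $\beta$; if $\Phi_S$ is empty, omit the conditions involving $\beta$. Let $R$ be the root lattice. For a weight $\nu$, let $P(\nu)$ be the intersection of $\nu+R$ with the convex hull of the Weyl orbit of $\nu$. We use two standard facts. In any module, each element of $P(\nu)$ has multiplicity at least that of $\nu$. If $\nu\neq0$, then $P(\nu)$ contains a small orbit, which is minuscule unless $0\in P(\nu)$.

We construct a map $f$ from the weight lattice to itself such that
\begin{itemize}
\item $f(\nu)$ lies in $P(\nu)$ and is trivial on $A$;
\item $f(\nu)(\beta^\vee)\neq0$ if $\nu\neq0$;
\item $|f(\nu)-\nu|$ is bounded.
\end{itemize}
The lattice $R$ surjects onto the character group of $A$. So there is $r>0$ such that every ball of radius $r$ contains, in each coset of $R$, a weight that is trivial on $A$ and non-zero on $\beta^\vee$. Since the Weyl group acts irreducibly, there is $\delta>0$ such that the convex hull of the orbit of any $\nu$ contains the ball of radius $\delta|\nu|$ about $0$. If $|\nu|\geq r/\delta$, then by convexity the hull also contains a ball of radius $r$ whose centre is at distance $r/\delta$ from $\nu$. We choose $f(\nu)$ in that ball. For the finitely many other $\nu\neq0$ we use Lemma \ref{lem-table}, and we put $f(0)=0$.

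The fibres of $f$ have bounded size, $f$ does not decrease multiplicities, and $|\nu(\beta^\vee)|$ is at most a constant times $|f(\nu)(\beta^\vee)|$. Summing over the weights of $U$ gives both inequalities, with $c$ depending only on the group.

It remains to make $c$ uniform over the classical groups of rank at least $7$. For these, $\Phi_S$ is irreducible. The two traces are invariant forms on the corresponding simple Lie algebra, so it is enough to treat one $\beta$. Both inequalities then follow by restricting $U$ to the standard subgroup of type $A_4$, $B_5$, $C_3$ or $D_6$ containing $S$.
\end{proof}

\begin{lemma}\label{lem-unitary}
Let $G_i$ be a simple factor of $G$ of rank at least two. If its test subgroup is not resonant, then $G_i$ is unitary.
\end{lemma}

\begin{proof}
Write the irreducible summands of $V$ as $U\otimes U'\otimes\chi$. Here $U$ is a module for $\fg_i$, $U'$ is a module for the other simple factors, and $\chi$ is a character of the centre of $\fg$. The weights of $U$ include $0$ or a minuscule orbit. So $U^S\neq0$, by Lemma \ref{lem-table}(1).

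Outside type $A$, the same lemma shows that $0$ is an average of weights of $U^S$. It is also the average of the weights of $U'$. Hence each $\chi$ lies in the span of the weights of $V^A$. The $\chi$ span $X(G)_\BQ$, so $A$ would be resonant. Thus $G_i$ has type $A_{n-1}$, with $n\geq3$.

Choose $\lambda\notin[\fg,\fg]$ annihilating $V^A$ and invariant under $S_2\times S_{n-2}$ and under the Weyl groups of the other factors. Then $\lambda=ah+z$, where $z\neq0$ is central and
\[
 h=\diag(1,1,0,\dots,0)-\tfrac2n\mathbf 1_n .
\]
Since $V^A$ meets every summand, $a\neq0$, and we rescale so that $a=1$.

Fix a summand, and represent the weights of $U$ by integer vectors with a common sum $k$. If $\nu_1=\nu_2$, then $2\nu_1-2k/n+\chi(z)=0$. By symmetry, all repeated coordinates of all weights of $U$ have one and the same value. After adding a multiple of $(1,\dots,1)$, we may assume the following:
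\begin{equation}\label{eqn-repeat}
 \text{no weight of $U$ has a repeated non-zero coordinate,}\qquad \chi(z)=2k/n .
\end{equation}
Some weight of $U$ has coordinates differing by at most $1$. It has a repeated coordinate, so $k\in\{0,\pm1\}$.

We claim that $U$ is trivial or adjoint if $k=0$, and is standard if $k=1$; the case $k=-1$ is dual. It is enough to show that the positive coordinates of every weight have sum at most $1$. Recall that if $\nu$ is a weight and $\nu_a>\nu_b$, then $\nu-e_a+e_b$ is a weight. Starting from a counterexample and moving units from positive to negative coordinates, we reach a weight whose positive coordinates have sum exactly $2$. By \eqref{eqn-repeat} it has a single positive coordinate. It has no zero coordinate, since we could then produce two coordinates equal to $1$. So the other $n-1\geq2$ coordinates are negative, with sum $k-2\geq-2$. They are then both $-1$, contrary to \eqref{eqn-repeat}.

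The central element $nz/2$ acts on each summand by $k$. Together with $\fg_i$ it generates the required action of $GL(n)$.
\end{proof}

From now on we put $K=\max(\ell_0/c,\ 27\ell_0)$.

\begin{proposition}\label{prop-unitary}
Suppose that all indices of $V$ are at least $K$ and that some $\CX_\theta(G,V)$ is smooth. Then every simple factor not of type $A_1$, $A_3$ or $C_2$ is unitary.
\end{proposition}

\begin{proof}
Let $A$ be the test subgroup of such a factor $G_i$. The simple factors of $G_A$ are the $G_j$ with $j\neq i$ and those given by $\Phi_S$. Their indices on $V^A$ are at least $cK\geq\ell_0$, by the first and the second inequality of Lemma \ref{lem-fraction} respectively. So $A$ is not resonant, by Lemma \ref{lem-resonant}(1), and Lemma \ref{lem-unitary} applies.
\end{proof}

\subsection{Recovering the Quiver}

In the next four lemmas we assume that every simple factor is unitary, that all indices are at least $K$, and that some $\CX_\theta(G,V)$ is smooth.

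Let $Z$ be the connected centre of $G$. We have a surjection $\tG=\prod_iGL(n_i)\times Z\to G$, and we regard $\Lambda$ as a subgroup of the character lattice of the diagonal torus of $\tG$. Each irreducible summand of $V$ has the form $\bigotimes_iU_i\otimes\chi$, where $\chi\in X(Z)$ and each $U_i$ is trivial, standard, dual standard or adjoint. A self-dual summand has only trivial and adjoint factors. It is therefore orthogonal, and has even multiplicity. Thus $V\cong N\oplus N^\ast$ for some $N$. Let $\varepsilon_i$ be the cocharacter $\diag(s,1,\dots,1)$ of $GL(n_i)$.

\begin{lemma}\label{lem-tensors}
In each summand at most two of the $U_i$ are non-trivial. If two are, then neither is adjoint.
\end{lemma}

\begin{proof}
Otherwise some summand has non-trivial factors indexed by a set $I$, where either $|I|=3$, or $|I|=2$ and one of the two is adjoint. Let $A$ be generated by $\prod_{i\in I}\varepsilon_i(-1)$, which is not central. In $G_A$, each $SL(n_i)$ with $i\in I$ is replaced by $SL(n_i-1)$ and a circle.

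In each of the four possible modules $U_i$, the subspace fixed by $\varepsilon_i$ has at least a third of the dimension. It also carries at least a third of $\Tr((\beta^\vee)^2)$ for each root $\beta$ of $SL(n_i-1)$. So all indices of $G_A$ on $V^A$ are at least $K/27\geq\ell_0$.

Let $\lambda$ be central in the Lie algebra of $G_A$, and suppose that it annihilates $V^A$. Write $\lambda=z+\sum_{i\in I}c_i\varepsilon_i$ with $z$ central in $\fg$. Every summand contains a non-zero vector fixed by all the $\varepsilon_i$, so $z=0$. In the chosen summand, let $\sigma_i=\pm1$ be any non-zero weight of $\varepsilon_i$ on $U_i$. For distinct $i,j\in I$ there is a vector of weights $\sigma_i$ and $\sigma_j$ under $\varepsilon_i$ and $\varepsilon_j$, and of weight $0$ under the third cocharacter if there is one. It is fixed by $A$, so $\sigma_ic_i+\sigma_jc_j=0$.

If $|I|=3$, these equations force all $c_i$ to vanish. They also do so if $|I|=2$, because both signs occur in the adjoint factor. Hence $A$ is resonant, contrary to Lemma \ref{lem-resonant}(1).
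\end{proof}

The next step needs more care. An element $t$ witnessing the failure of (U) may act non-trivially at every vertex, and $V^t$ may have small index. We keep the eigenvalues of $t$ and change their multiplicities. The aim is an inequality like the one defining Kac's fundamental region \cite{Kac}.

\begin{lemma}\label{lem-unimodular}
Condition \textup{(U)} holds.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem-weights} there is $t\neq1$ such that the weights of $V^t$ span $\Lambda_\BQ$. Lift it to a diagonal element $((t_i),z)$ of $\tG$.

The part of $V$ on which $SL(n_i)$ acts non-trivially has the form
\[
 (\BC^{n_i}\otimes F_i)\oplus(\BC^{n_i}\otimes F_i)^\ast\oplus(\fsl_{n_i}\otimes L_i).
\]
Put $E_i=F_i\oplus((\BC^{n_i})^\ast\otimes L_i)$. By Lemma \ref{lem-tensors}, $E_i$ is a direct sum of modules of the forms $\chi$, $\BC^{n_j}\otimes\chi$ and $(\BC^{n_j})^\ast\otimes\chi$. The square of a coroot has trace $2$ on $\BC^n$ and trace $4n$ on $\fsl_n$. Hence
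\[
 \dim E_i=2n_i\ell_i(V)\geq2Kn_i .
\]
More generally, let $t'$ be a diagonal element of $\tG$. Let $m(i,\tau)$ be the multiplicity of its eigenvalue $\tau$ on $\BC^{n_i}$, and let $f(i,\tau)$ be that of $\tau^{-1}$ on $E_i$. The same calculation shows that when $m(i,\tau)\geq2$, the corresponding simple factor of the centralizer of $t'$ has index
\begin{equation}\label{eqn-index}
 \frac{f(i,\tau)}{2\,m(i,\tau)}
\end{equation}
on $V^{t'}$.

We construct $t'=((t_i'),z)$ one diagonal entry at a time. Initially $t_i'$ lists each eigenvalue of $t_i$ once. At any stage let $b_i\leq n_i$ be the length of the $i$th list, and define $m$ and $f$ as above with each $\BC^{n_j}$ replaced by $\BC^{b_j}$. If some list is incomplete, choose $i$ for which $\rho=b_i/n_i$ is least. Then
\[
 \sum_\tau f(i,\tau)\geq\rho\dim E_i\geq2Kb_i=2K\sum_\tau m(i,\tau)>0 .
\]
So there is $\tau$ with $f(i,\tau)>0$ and $f(i,\tau)\geq2K\,m(i,\tau)$. Append this $\tau$ to the $i$th list, and continue until all lists are complete.

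The numbers $f(i,\tau)$ never decrease. If the final multiplicity $m=m(i,\tau)$ is at least $2$, then the last addition of $\tau$ gives $f(i,\tau)\geq2K(m-1)\geq Km$. Thus all the indices \eqref{eqn-index} are at least $K/2\geq\ell_0$.

It remains to show that the image of $t'$ generates a resonant subgroup. Every weight $\nu$ of $V$ has one of the forms
\[
 \chi,\qquad \pm e_{ia}+\chi,\qquad \pm e_{ia}\pm e_{jb}+\chi\ \ (i\neq j),\qquad e_{ia}-e_{ib}+\chi .
\]
Within a summand all values of $a$ and $b$ occur, including $a=b$ in the last form. Replace each position in $t_i$ by the position of the same eigenvalue in the initial list. This turns $\nu$ into a weight $\nu'$ of $V$ with $\nu'(t')=\nu(t)$. In particular $t'$ acts non-trivially on $V$.

Let $\lambda$ be a diagonal element of the Lie algebra of $\tG$ that is scalar on each eigenspace of each $t_i'$ and annihilates $V^{t'}$. Define $\lambda^0$ to have the same $Z$-component as $\lambda$, and to act on the $\tau$-eigenspace of $t_i$ as $\lambda$ acts on that of $t_i'$. For every weight $\nu$ of $V^t$ we have $\nu(\lambda^0)=\nu'(\lambda)=0$. These weights span, so $\lambda^0$ maps to zero in $\fg$. In particular it is scalar on each $\BC^{n_i}$.

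The difference $\lambda-\lambda^0$ annihilates $V^{t'}$, has zero $Z$-component, and vanishes at the initial positions. We show by induction that it vanishes at each later position $(i,a)$. This is clear if the eigenvalue $\tau$ placed there had already occurred in the $i$th list. Otherwise, $f(i,\tau)$ was positive when $\tau$ was appended. So $V^{t'}$ has a weight $e_{ia}+\chi$, or a weight $e_{ia}\pm e_{jb}+\chi$ with $(j,b)$ an earlier position, and the claim follows.

Thus $\lambda$ maps to zero in $\fg$. The closed subgroup generated by the image of $t'$ is therefore resonant, contrary to Lemma \ref{lem-resonant}(1).
\end{proof}

\begin{lemma}\label{lem-untwist}
The pair $(G,V)$ is of quiver type.
\end{lemma}

\begin{proof}
Suppose that $\fsl_{n_i}\otimes\chi$ is a summand with $\chi\neq0$, and let $\alpha$ be a root of $SL(n_i)$. The weights $\chi\pm\alpha$ generate a subgroup containing $2\alpha$ but not $\alpha$, contrary to (U). So adjoint summands are untwisted.

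Form a graph on the indices $i$, with one edge for each summand of $N$ that has two non-trivial factors. Call the edge \emph{odd} if both factors are standard or both are dual standard. Suppose that a cycle has an odd number of odd edges. For each of its edges take two weights: the one using the first basis vector at both ends, and the one using the second at both ends. Their difference is $\pm\alpha_i\pm\alpha_j$, where $\alpha_i=e_{i1}-e_{i2}$. A signed sum of these differences equals $2\alpha_i$ for a vertex $i$ of the cycle. On the other hand, the product of the $\varepsilon_j(-1)$ over the cycle is killed by all the chosen weights but not by $\alpha_i$. This contradicts (U).

So every cycle has an even number of odd edges. After composing with the inverse transpose on some of the $GL(n_i)$, every edge has the form $\Hom(\BC^{n_i},\BC^{n_j})\otimes\chi$.

Consider a cycle with vertices $1,\dots,k$. Traversing it in one direction, we obtain weights $e_{j+1,b}-e_{j,a}+\gamma_j$ of $V$, with $\gamma_j\in X(Z)$ and $j$ taken modulo $k$. One circuit through the first basis vectors shows that $\gamma=\sum_j\gamma_j$ lies in $\Lambda$. Now make two circuits, along
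\[
 e_{11},\,e_{21},\,\dots,\,e_{k1},\,e_{12},\,e_{22},\,\dots,\,e_{k2},\,e_{11}.
\]
The $2k$ weights used have sum $2\gamma$. An integer combination of them lies in $X(Z)$ only if all its coefficients are equal. If $\gamma\neq0$, they generate a subgroup containing $2\gamma$ but not $\gamma$. Hence $\gamma=0$, by (U).

It follows that there are $\psi_i\in X(Z)$ with $\chi=\psi_j-\psi_i$ on every edge $i\to j$. The automorphism $((g_i),z)\mapsto((\psi_i(z)^{-1}g_i),z)$ of $\tG$ removes these twists. The remaining summands of $N$ are characters of $Z$ and, up to duality, modules $\BC^{n_i}\otimes\chi$. They make up $M$ and the framing.
\end{proof}

\begin{lemma}\label{lem-indivisible}
Condition \textup{(I)} holds.
\end{lemma}

\begin{proof}
Suppose that $n_i=dm_i$, with $d\geq2$, on an unframed component $Q'$. At each vertex of $Q'$, let $\lambda_0$ act with weight $d-1$ on $m_i$ coordinates and with weight $-1$ on the rest. Then $\lambda_0\in[\fg,\fg]$. Let $A$ be the circle it generates.

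In $V^A$ the component $Q'$ is replaced by two copies, with dimension vectors $(m_i)$ and $((d-1)m_i)$, up to trivial summands. So the indices are unchanged. Let $\lambda$ be central in the Lie algebra of $G_A$ and annihilate $V^A$. It acts by one scalar on each of the two copies, and trivially on the part of $V$ not belonging to $Q'$. Since the overall scalars on $Q'$ act trivially, $\lambda$ is a multiple of $\lambda_0$. So $A$ is resonant, contrary to Lemma \ref{lem-resonant}(1).
\end{proof}

Together, the four lemmas prove the following.

\begin{proposition}\label{prop-quiver}
Suppose that every simple factor is unitary and has index at least $K$. If some $\CX_\theta(G,V)$ is smooth, then $(G,V)$ is admissible of quiver type.
\end{proposition}

We can now prove Theorem \ref{intro-main}.

\begin{theorem}\label{main-thm}
Suppose that every simple factor of $G$ has index at least $K$, and that none has type $A_1$, $A_3$ or $C_2$. Then some $\CX_\theta(G,V)$ is smooth if and only if $(G,V)$ is admissible of quiver type. In that case it is smooth and non-empty for generic $\theta$.
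\end{theorem}

\begin{proof}
Necessity follows from Propositions \ref{prop-unitary} and \ref{prop-quiver}. Sufficiency follows from Proposition \ref{prop-sufficient} and Lemma \ref{lem-resonant}(3). The quotient is non-empty by Proposition \ref{prop-surjective}.
\end{proof}

\subsection{Smooth Abelianizations}

Lemma \ref{lem-unitary} applies in types $A_3$ and $C_2$. For Theorem \ref{intro-abelian} we need a substitute in type $A_1$.

\begin{lemma}\label{lem-rank-one}
If there is no resonant subgroup, then every factor of type $A_1$ is unitary.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-weights}, (U) holds and we can fix $\theta\in X(G)$ lying in no hyperplane spanned by weights. Let $\alpha$ be a root of the factor. Decompose $V$ under the group generated by this factor and $T$, so that the weights fall into $\alpha$-strings.

Suppose that $\nu+\alpha$, $\nu$ and $\nu-\alpha$ are weights. By (U), $\alpha$ lies in the group generated by $\nu\pm\alpha$, so $\nu\in\BQ\alpha$. Again by (U), the non-zero weights on a line agree up to sign, so $\nu=0$. Thus every string is a singlet, a doublet $\{\nu,\nu-\alpha\}$, or $\{\alpha,0,-\alpha\}$.

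Let $\Pi$ be the set of real $\varepsilon\in\ft$ such that
\begin{itemize}
\item $\alpha(\varepsilon)=1$;
\item $\nu(\varepsilon)=0$ for every singlet $\{\nu\}$;
\item $0\leq\nu(\varepsilon)\leq1$ for every doublet $\{\nu,\nu-\alpha\}$.
\end{itemize}
This is a compact polytope, and $\alpha^\vee/2\in\Pi$ satisfies all the inequalities strictly. If $\Pi$ were a point, the singlets would span the hyperplane annihilated by $\alpha^\vee$, which contains $\theta$. So $\dim\Pi\geq1$.

On a proper face, both weights of some doublet are constant, and $\alpha$ is their difference. The linear forms that are constant on the face are therefore spanned by weights. So $\theta$ is not constant on any proper face of positive dimension. At a vertex $\varepsilon$, the weights that vanish span a hyperplane, so $\theta(\varepsilon)\neq0=\theta(\alpha^\vee/2)$. Hence $\theta$ is not constant on $\Pi$ either, and it attains its maximum at a unique vertex $\varepsilon$.

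The Weyl groups of the other factors preserve $\Pi$ and $\theta$, so they fix $\varepsilon$. Thus $2\varepsilon-\alpha^\vee$ is central. By (U), the weights vanishing on $\varepsilon$ generate $\Lambda$ together with any one other weight. So the non-zero values of weights on $\varepsilon$ agree up to sign. They equal $\pm1$, since some doublet takes the values $\{1,0\}$ or $\{0,-1\}$. Therefore $2\varepsilon-\alpha^\vee$ acts by $\pm1$ on doublets and by $0$ on the other strings. This gives the required action of $GL(2)$.
\end{proof}

\begin{theorem}
The three conditions of Theorem \ref{intro-abelian} are equivalent.
\end{theorem}

\begin{proof}
We show that each is equivalent to the absence of resonant subgroups. For (1) this is Lemma \ref{lem-resonant}(2) and (3). Replacing $V$ by $V^{\oplus m}$ does not change the resonant subgroups, and it multiplies all indices on every $V^A$ by $m$. So for (2) it follows from Lemma \ref{lem-resonant}(1) and (3).

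Condition (3) excludes resonant subgroups by Proposition \ref{prop-sufficient}. Conversely, if there are none, then every factor is unitary by Lemmas \ref{lem-unitary} and \ref{lem-rank-one}. For large $m$, Proposition \ref{prop-quiver} shows that $(G,V^{\oplus m})$ is admissible of quiver type. The module $V$ has the same irreducible constituents and has the form $N\oplus N^\ast$, so the same holds for $(G,V)$.
\end{proof}

\subsection{Symplectic Resolutions}

We deduce Corollary \ref{intro-resolution} by the route proposed in \cite[\S4]{BSfactorial}, which is to show that a generic GIT quotient is $\BQ$-factorial. We use three known results.
\begin{itemize}
\item A complete intersection that is regular in codimension three is locally factorial \cite[Expos\'e XI]{SGA2}.
\item A normal variety with a symplectic form on its smooth locus, and with singular locus of codimension at least four, has terminal symplectic singularities \cite{Flenner,NamikawaNote}.
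\item If a conical symplectic variety has a projective symplectic resolution, then every projective crepant $\BQ$-factorial terminalization of it is smooth \cite{NamikawaFlops}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{intro-resolution}]
Let $Y=\mu^{-1}(0)$ and let $Y^\circ$ be the open set of closed free orbits. By hypothesis, $Y$ is a complete intersection that is regular in codimension three. Since it is a cone, $\BC[Y]$ is a unique factorization domain.

Fix a generic $\theta$, and let $X=Y^{ss}\red G$ be the GIT quotient. The points of $Y^\circ$ are $\theta$-stable, so $X\to Y\red G$ is projective and is an isomorphism over the symplectic manifold $X^\circ=Y^\circ/G$. All fibres of the quotient maps have dimension at least $\dim G$. Hence the complement of $X^\circ$ has codimension at least four in both $X$ and $Y\red G$. Both varieties therefore have terminal symplectic singularities, and the map is crepant.

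A prime divisor of $X$ is cut out by a semi-invariant in $\BC[Y]$, of some character $\psi$. Let $y\in Y^{ss}$ have closed orbit in $Y^{ss}$, and let $\lambda$ be a cocharacter of the reductive group $G_y$. After conjugation, $\lambda$ lies in $T$. By semistability, $\theta$ lies in the span of the weights occurring in $y$. So does $\psi$, by genericity, and hence $\psi(\lambda)=0$. Thus $\psi$ has finite order on $G_y$. There are finitely many such stabilizers up to conjugacy, so a power of $\psi$ descends to a line bundle on $X$. This shows that $X$ is $\BQ$-factorial, and therefore non-singular. Its two-form is non-degenerate, because this holds outside codimension four.

Finally, suppose that $y\in Y^{ss}$ has non-trivial stabilizer. Regular functions near its image in $X$ lift to invariant functions near $y$ in $V$. Their Hamiltonian flows preserve $Y$ and preserve stabilizers. They cover the Hamiltonian flows on $X$, which sweep out a neighbourhood of the image of $y$. That neighbourhood meets $X^\circ$, a contradiction. So $G$ acts freely on $Y^{ss}$, which contains the hyperk\"ahler level set. Theorem \ref{main-thm} now applies.
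\end{proof}

\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, \`E.~B. Vinberg and A.~G. Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967).

\bibitem{BSfactorial} G. Bellamy and T. Schedler, \emph{On symplectic resolutions and factoriality of Hamiltonian reductions}, Math. Ann. \textbf{375} (2019); arXiv:1809.04301.

\bibitem{BSquiver} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. \textbf{27} (2021).

\bibitem{BD} R. Bielawski and A. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000).

\bibitem{FR} J. Fisher and S. Rayan, \emph{Hyperpolygons and Hitchin systems}, arXiv:1410.6467.

\bibitem{Flenner} H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. \textbf{94} (1988).

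\bibitem{FuLiu} B. Fu and J. Liu, \emph{Hamiltonian reductions as affine closures of cotangent bundles}, arXiv:2601.03068.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HP} T. Hausel and N. Proudfoot, \emph{Abelianization for hyperk\"ahler quotients}, Topology \textbf{44} (2005).

\bibitem{HS} T. Hausel and B. Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002).

\bibitem{HSS} H.-C. Herbig, G.~W. Schwarz and C. Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. \textbf{156} (2020).

\bibitem{HKLR} N.~J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987).

\bibitem{Kac} V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980).

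\bibitem{Kamnitzer} J. Kamnitzer, \emph{Symplectic resolutions, symplectic duality, and Coulomb branches}, arXiv:2202.03913.

\bibitem{KS} P.~Z. Kobak and A. Swann, \emph{Classical nilpotent orbits as hyperk\"ahler quotients}, Internat. J. Math. \textbf{7} (1996).

\bibitem{Losev} I.~V. Losev, \emph{Symplectic slices for actions of reductive groups}, Sb. Math. \textbf{197} (2006).

\bibitem{Lubeck} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001).

\bibitem{Nakajima} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994).

\bibitem{NamikawaNote} Y. Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem{NamikawaFlops} Y. Namikawa, \emph{Flops and Poisson deformations of symplectic varieties}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

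\end{thebibliography}

\end{document}
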